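\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\n}{\mathbf n}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric Immersions with Large Rough Data]
{Isometric Immersions with Large Rough Initial Data: A Sharp Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C42, 35L65; Secondary: 53A05, 30C62}

\begin{abstract}
Isometric immersions into $\R^3$ of a surface with Gauss curvature $\kappa<0$ can be constructed by solving an initial value problem for the Gauss-Codazzi system. We study this problem for $L^\infty$ data of arbitrary size whose two Riemann invariants have separated ranges. For a metric $E(x)(dx^2+dy^2)$, we prove that all such data, on all lines $x=x_0$, extend to $C^{1,1}$ isometric immersions of $\{x\ge x_0\}$ if and only if $E$ and $E^2|\kappa|$ are nondecreasing. The condition on the range of the data cannot be weakened. For metrics without symmetry we obtain a sufficient condition and a closely matching necessary one.

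For the catenoid-type metrics $E=(\cosh cx)^{2/(\beta^2-1)}$ of Chen, Slemrod, and Wang, the threshold is $\beta=\sqrt2$. If $\beta\le\sqrt2$, which includes the catenoid and the helicoid, their diamond-shaped region of data can be replaced by the optimal unbounded regions. If $\beta>\sqrt2$, every diamond contains data with no global weak solution, so that their existence theorem fails in this range.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical question which two-dimensional Riemannian manifolds with negative Gauss curvature $\kappa=-\g^2$ can be isometrically immersed in $\R^3$ (cf. \cite{HH,Roz}). The Gauss-Codazzi system for the second fundamental form is then hyperbolic, which leads to an initial value problem. Hong \cite{Hong} solved it globally for small smooth data when the curvature decays fast enough; see Cao-Han-Huang-Wang \cite{CHHW} for a recent extension. Chen-Slemrod-Wang \cite{CSW} began the study of large non-smooth data. They considered the metrics
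\begin{equation}\label{sym}
g=E(x)(dx^2+dy^2),
\end{equation}
with $x$ as the time-like variable, in the case
\begin{equation}\label{cat}
E(x)=(\cosh cx)^{\frac{2}{\beta^2-1}},\qquad c\ne0,\quad\beta>1.
\end{equation}
The value $\beta=\sqrt2$ gives the catenoid and the helicoid. Their main theorem, \cite[Theorem 5.1(i)]{CSW}, asserts that there is a global weak solution whenever the data on $x=0$ lie in a certain diamond-shaped region.

Further metrics were treated by Cao-Huang-Wang \cite{CHW1,CHW2}, Christoforou-Slemrod \cite{CS}, and Li \cite{Li20,Li26}, and small $BV$ data by Christoforou \cite{Ch}. The results closest to ours are in \cite{CHW2} and \cite{Li26}, where the monotonicity of $E\g$ appears as a sufficient condition. The first gives $L^\infty$ solutions on finite strips in which $E$ decreases, and the second gives $W^{2,p}$ immersions of finite strips. Both use invariant regions in which the Riemann invariants have opposite signs.

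Our aim is to find exactly which metrics \eqref{sym} and which regions of data admit a theorem of this kind. We call bounded data \emph{separated} if the supremum of one Riemann invariant is less than the infimum of the other. Our main theorem, Theorem \ref{main}, has two parts:

\smallskip
(i) all separated data on all lines $x=x_0$ have global weak solutions if and only if $E$ and $E\g$ are nondecreasing;

(ii) a compact region of states is admissible, even for local existence, only if it is separated.

\smallskip
\noindent No smallness of the data or decay of the curvature is assumed. The negative statements exclude \emph{every} locally bounded weak solution, with no entropy or sign condition. Theorem \ref{general} treats metrics without symmetry. For the family \eqref{cat}, Theorem \ref{family} extends the result of \cite{CSW} to all separated data when $\beta\le\sqrt2$, and shows that it is false, for every diamond, when $\beta>\sqrt2$.

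In Section 2, we state the initial value problem. In Section 3, we write the system in asymptotic coordinates and solve it between two prescribed asymptotic curves. In Section 4, we show that every weak solution has such coordinates away from a discrete set. In Section 5, we construct global solutions by cutting the domain along geodesics into thin cells, on which the second fundamental form has alternating signs. We then obtain the necessary conditions from a lower bound for the area swept out by asymptotic curves that carry rough data.

Several of the tools are not new. The equations in asymptotic coordinates go back to Darboux and Efimov-Poznyak, and the equations for the Riemann invariants to Rozhdestvenskii and Poznyak (cf. \cite{HH,Roz}). Separated data for the homogeneous Chaplygin gas were studied by Peng \cite{Peng}. Gluing sectors along asymptotic curves is due to Rozendorn \cite{Roz} and was developed by Shearman-Venkataramani \cite{SV}. Derfner-Kupferman-Maor \cite{DKM} glued geodesic sectors locally for general metrics and proved that the branch points of the Gauss map are discrete. For the model equation $\det D^2u=-1$ behind Lemma \ref{flat}, see Kirchheim \cite[Chapter 2]{Kir}.

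\section{The Initial Value Problem for the Gauss-Codazzi System}

In this section, we fix the notion of solution and the class of data.

Let $g$ be a smooth metric with Gauss curvature $\kappa=-\g^2$, $\g>0$, on a neighborhood of
$$
\Omega=\{z=(x,y):\ 0\le x<X,\ y\in\R\},\qquad 0<X\le\infty .
$$
Write $|g|=\det(g_{ij})$, and let $(L,M,N)=(h_{11},h_{12},h_{22})/\sqrt{|g|}$, where $(h_{ij})$ is the second fundamental form. The Gauss-Codazzi system is
\begin{equation}\label{GC}
\begin{gathered}
M_x-L_y=\G^2_{22}L-2\G^2_{12}M+\G^2_{11}N,\\
N_x-M_y=-\G^1_{22}L+2\G^1_{12}M-\G^1_{11}N,\\
LN-M^2=-\g^2 .
\end{gathered}
\end{equation}
A \emph{weak solution} in $\Omega$ with data $(M_0,N_0)$ is a triple $(L,M,N)$, bounded on compact subsets of $\Omega$, that satisfies \eqref{GC} in the sense of distributions and has weak trace $(M,N)|_{x=0}=(M_0,N_0)$. By Mardare \cite{Mar}, a locally bounded solution on a simply connected domain is the second fundamental form of a $C^{1,1}_{loc}$ isometric immersion into $\R^3$.

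Let $\nabla$ be the Levi-Civita connection, and let $U\wedge V$ denote the area form of $g$. We use the tensor
$$
\I=\frac1\g\begin{bmatrix}M&N\\-L&-M\end{bmatrix},\qquad h(U,V)=\g\,(\I U)\wedge V .
$$
The Gauss equation says that $\I$ has eigenvalues $\pm1$. Its eigenlines are the asymptotic directions, and $P_\pm=\frac12(1\pm\I)$ are the projections onto them. The Codazzi equations say that the vector-valued one-form $\g\I\,dz$ satisfies
\begin{equation}\label{cod}
d^\nabla(\g\I\,dz)=0 .
\end{equation}
If $\I$ is a solution, so is $-\I$. Solutions on the two sides of a curve form a weak solution if the tangential traces of $\g\I\,dz$ agree.

When $N>0$, the eigenlines for $-1$ and $+1$ have slopes
\begin{equation}\label{rs}
r=\frac{-M-\g}{N}<s=\frac{-M+\g}{N},\qquad
(L,M,N)=\frac{\g}{s-r}\,(2rs,\,-r-s,\,2).
\end{equation}
These are the Riemann invariants. We always take $N_0>0$ and describe the data by $(r_0,s_0)$. The data are \emph{separated} if
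$$
r_0,s_0\in L^\infty(\R),\qquad \operatorname{ess\,sup}r_0<\operatorname{ess\,inf}s_0 .
$$
For a metric \eqref{sym}, this means that $(M_0,N_0)$ takes values in a compact subset of one of the half-strips
$$
\mathcal S_\lambda=\{(M,N):\ N>0,\ |M+\lambda N|<\g\},\qquad\lambda\in\R .
$$
In the variables $W_\pm=\theta\pm\arccos(1/q)$ of \cite{CSW}, we have $r=\tan W_-$ and $s=\tan W_+$. The diamond-shaped region used there is thus the compact subset of $\mathcal S_0$ given by
\begin{equation}\label{diamond}
-r,\ s\in\big[\sqrt{\alpha^2-1},\,\sqrt{\beta^2-1}\,\big],\qquad 1<\alpha<\beta .
\end{equation}

\section{Characteristic Formulation for the Gauss-Codazzi System}

In this section, we reduce the system to a semilinear wave equation. Consider the symmetric connection
$$
\tilde\nabla_VU=\nabla_VU+\frac{V\g}{2\g}\,U+\frac{U\g}{2\g}\,V .
$$
Its Christoffel symbols $\tilde\G$ are the modified symbols of \cite[\S5.1]{CSW}. From now on, \emph{parallel} refers to $\tilde\nabla$. The connections $\nabla$ and $\tilde\nabla$ have the same unparametrized geodesics.

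Let $U,U'$ be parallel along a curve with velocity $V$. Then $\nabla_V(\g U)=\frac12\big((V\g)U-(U\g)V\big)$, and the linear map $\tilde\nabla_V-\nabla_V$ has trace $\frac32V\g/\g$. Hence
\begin{equation}\label{par}
|\nabla_V(\g U)|=\tfrac12|\nabla\g|\,|U\wedge V|,\qquad \g^{3/2}\,U\wedge U'=\text{const}.
\end{equation}
The slope $\rho$ of a parallel vector satisfies
\begin{equation}\label{ric}
d\rho=a(\rho)\,dx-b(\rho)\,dy,
\end{equation}
where
$$
a(\rho)=-\tilde\G^2_{11}+(\tilde\G^1_{11}-\tilde\G^2_{12})\rho+\tilde\G^1_{12}\rho^2,\qquad
b(\rho)=\tilde\G^2_{12}+(\tilde\G^2_{22}-\tilde\G^1_{12})\rho-\tilde\G^1_{22}\rho^2 .
$$

Given a bi-Lipschitz map $z(u,v)$, define $\I$ by $\I z_u=-z_u$ and $\I z_v=z_v$. Then $\g\I\,dz=\g(-z_u\,du+z_v\,dv)$. Exterior differentiation commutes with bi-Lipschitz changes of variables, so \eqref{cod} is equivalent to $\nabla_v(\g z_u)+\nabla_u(\g z_v)=0$, that is,
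\begin{equation}\label{net}
z_{uv}+\tilde\G(z)(z_u,z_v)=0 .
\end{equation}
We call a bi-Lipschitz solution of \eqref{net} a \emph{net}. For a net, $z_u$ is Lipschitz and parallel along a.e. curve $u=$ const, and likewise $z_v$ along a.e. curve $v=$ const. In particular, the tangential trace of $\g\I\,dz$ on a coordinate line, or on the graph of a bi-Lipschitz function $v(u)$, is obtained by restriction.

A \emph{cell} is a set $\{x_0\le x\le x_1,\ y_-(x)\le y\le y_+(x)\}$ with smooth \emph{walls} $y_\pm$. Its base, on $x=x_0$, may be a single point. A \emph{solution in the cell} is a bounded weak solution with $N>0$ that takes the given data on the base and has the traces
\begin{equation}\label{wall}
\g\I\,dz=\pm\g\,dz\qquad\text{on } y=y_\pm(x).
\end{equation}
Thus, if $\I_1$ and $\I_2$ are solutions in two cells on opposite sides of a common wall, then $\I_1$ and $-\I_2$ together form a weak solution.

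\begin{lemma}[Local existence]\label{local}
Let $r_0,s_0$ be bounded and measurable on the base. Put $r_0=y_-'(x_0)$ at its left end and $s_0=y_+'(x_0)$ at its right end. Assume that, for some $d>0$,
\begin{equation}\label{sep}
s_0(y_2)-r_0(y_1)\ge d\qquad\text{whenever } y_1\le y_2\le y_1+d .
\end{equation}
Then there is a solution in the part $x\le x_0+\Delta$ of the cell, and it is given by a net. Here $\Delta>0$ depends only on $d$ and on bounds for $r_0,s_0,y_\pm',y_\pm'',\tilde\G$, and $D\tilde\G$.
\end{lemma}

\begin{proof}
Take $x_0=0$, and parametrize the base by $m\in[0,m_1]$, where $dy=(s_0-r_0)\,dm$. Let $\hat r(u)$ be the value of $r_0$ at $m=-u$ if $u<0$, and $y_-'(u)$ if $u\ge0$. Let $\hat s(v)$ be the value of $s_0$ at $m=v$ if $v<m_1$, and $y_+'(v-m_1)$ if $v\ge m_1$. On
$$
\mathcal Q=\{u\ge-m_1,\ v\ge0,\ 0\le u+v\le2\Delta\},
$$
set $z^0=\big(u+v,\ y_-(0)+\int_0^u\hat r+\int_0^v\hat s\big)$. This map sends the sides $u+v=0$, $v=0$, and $u=-m_1$ to the base and the two walls. Consider
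\begin{equation}\label{int}
z(u,v)=z^0(u,v)-\iint_{\mathcal Q\cap\{u'\le u,\ v'\le v\}}\tilde\G(z)(z_u,z_v)\,du'dv' .
\end{equation}
The horizontal and vertical sections of $\mathcal Q$ have length at most $2\Delta$. So, for small $\Delta$, the right-hand side is a contraction of the unit ball about $z^0$ in $W^{1,\infty}$. The fixed point solves \eqref{net}, equals $z^0$ on the three sides, and satisfies
\begin{equation}\label{near}
z_u=(1,\hat r(u))+O(u+v),\qquad z_v=(1,\hat s(v))+O(u+v).
\end{equation}
By \eqref{sep}, for small $\Delta$ we have $x_u,x_v\in[\frac12,2]$ and $s-r\ge d/2$. Hence $(x,v-u)$ are bi-Lipschitz coordinates on $\mathcal Q$. At fixed $x$, the derivative of $y$ with respect to $v-u$ is $x_ux_v(s-r)/(x_u+x_v)\ge d/8$. Each level curve $x=\text{const}\le\Delta$ runs from one wall to the other. Thus $z$ maps $\{x\le\Delta\}$ bi-Lipschitz onto the corresponding part of the cell, and the traces are as required.
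\end{proof}

The same proof applies without walls. It gives a solution near any compact part of the initial line, and on a whole strip if the bounds are uniform in $y$. It also applies backward, for $u+v<0$, if $y_1$ and $y_2$ are exchanged on the left of \eqref{sep}. By \eqref{int}, the net over a characteristic triangle depends only on the data on its base.

For a smooth function $\varrho(x,y)$ and $\sigma\in\R$, put
$$
\LL\varrho(\sigma)=\varrho_x+\sigma\varrho_y-a(\varrho)+b(\varrho)\sigma .
$$

\begin{lemma}[Invariant regions]\label{inv}
Let $r_1\le r_2<s_1\le s_2$ be smooth functions on a cell, with $r_2=y_-'$ on the left wall and $s_1=y_+'$ on the right wall. Assume that, at each point,
$$
\LL r_1\le0\le\LL r_2\ \text{ for }\sigma\in[s_1,s_2],\qquad
\LL s_1\le0\le\LL s_2\ \text{ for }\sigma\in[r_1,r_2].
$$
If the data lie in $[r_1,r_2]\times[s_1,s_2]$, then there is a solution in the whole cell with $(r,s)$ in this rectangle. Its trace on $x=x_1$ also lies in the rectangle.
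\end{lemma}

\begin{proof}
Lemma \ref{local} applies to any data in the rectangle, at any starting time, with a fixed $\Delta$. It therefore suffices to show that the rectangle is preserved during one step. Let $\omega(x)$ be the essential supremum, up to time $x$, of the distance from $(r,s)$ to the rectangle. A curve $u=$ const starts on the base or on the left wall, where $r_1\le r\le r_2$. Along a.e. such curve, \eqref{ric} gives $dr/dx=a(r)-b(r)s$. Hence $\frac{d}{dx}(r-r_2)\le C\omega$ where $r>r_2$, and $\frac{d}{dx}(r_1-r)\le C\omega$ where $r<r_1$. The same holds for $s$. Thus $\omega(x)\le C\int_{x_0}^x\omega$, and $\omega=0$.
\end{proof}

\section{A Framework for Arbitrary Weak Solutions}

In this section, we show that every weak solution is given by nets away from a discrete set. This will allow us to prove nonexistence without further assumptions on the solution.

Let $\I$ be a bounded weak solution near a point $z_0$. Norms in this section are Euclidean in a fixed chart, and $\Lambda\ge1$ is a bound for $|P_\pm|$. By \eqref{cod}, the $\R^2$-valued one-forms $P_\pm dz$ have bounded exterior derivatives.

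The Gauss map $\n$ is Lipschitz and has Jacobian $\kappa<0$. Up to a reflection, it is therefore quasiregular. We use three standard facts from \cite{AIM}. A nonconstant planar quasiregular map is a holomorphic function of a homeomorphism. The inverse of a quasiconformal map is quasiconformal. A nonconstant locally uniform limit of $K$-quasiconformal embeddings of domains exhausting the plane is a quasiconformal homeomorphism of the plane. By the first fact, the \emph{branch points}, at which $\n$ is not locally injective, form a closed discrete set.

The projection of $\n$ to the tangent plane at $z_0$, followed by a fixed linear map, is a Lipschitz map $F$ with $DF=\I+O(|z-z_0|)$. A \emph{blow-up} is a locally uniform limit $W$ of the maps $(F(w_j+\e_jz)-F(w_j))/\e_j$, where $w_j\to z_0$ and $\e_j\to0$. By the weak continuity of the Jacobian,
\begin{equation}\label{W}
\operatorname{tr}DW=0,\qquad\det DW=-1,\qquad |1\pm DW|\le2\Lambda .
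\end{equation}
If $z_0$ is not a branch point, then $W$ is a homeomorphism of the plane.

\begin{lemma}\label{flat}
Let $W$ be a Lipschitz homeomorphism of $\R^2$ satisfying \eqref{W}. Put $Z_\pm=\frac12(z\pm W)$ and $C_\pm=Z_\pm(\R^2)$.

{\rm(i)} The map $(Z_-,Z_+)$ is a homeomorphism onto $C_-\times C_+$. The sine of the angle between any chord of $C_-$ and any chord of $C_+$ is at least $1/\Lambda$, and $C_\pm$ are Lipschitz graphs over open intervals.

{\rm(ii)} Suppose that $C_-$ contains $\{tU:|t|<R'\}$, where $|U|=1$. Then $|Z_-(tU)-Z_-(0)|\ge|t|/\Lambda$ for all $t$. On the set $\{|Z_-|<R'/\Lambda\}$, we have $Z_-\in\R U$ and $DZ_-U=U$.
\end{lemma}

\begin{proof}
For real $\lambda\ne\pm1$, let $G_\lambda=W-\lambda z=(1-\lambda)Z_+-(1+\lambda)Z_-$. Its Jacobian is $\lambda^2-1$. If $G_\lambda$ is a homeomorphism, then its inverse has differential
$$
\frac{DZ_+}{1-\lambda}-\frac{DZ_-}{1+\lambda},
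$$
and so is Lipschitz with a constant that is locally uniform in $\lambda$. Then $G_{\lambda'}$ is a homeomorphism for $\lambda'$ in a neighborhood of $\lambda$ of locally uniform size. Starting from $\lambda=0$ and from large $|\lambda|$, we find that $G_\lambda$ is a bi-Lipschitz homeomorphism for all $\lambda\ne\pm1$. The differential of $Z_+\circ G_\lambda^{-1}$ is $DZ_+/(1-\lambda)$. Hence the increments $c_\pm$ of $Z_\pm$ between any two points satisfy
\begin{equation}\label{angle}
|c_+|\le\Lambda|c_++tc_-|\qquad\text{for all } t\in\R .
\end{equation}

Identify $\R^2$ with $\mathbb C$, and fix $z_1,z_2$. The quotient $(W(z)-W(z_k))/(z-z_k)$ is bounded and bounded away from zero, and its only possible real values are $\pm1$. Since $W$ reverses orientation, it has winding number $-2$ about $z_k$, and so has a continuous square root $\omega_k$. Choose the signs so that $\omega_1/\omega_2\to1$ at infinity. The continuous map
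$$
z\mapsto|z-z_1|\operatorname{Re}\omega_1+i|z-z_2|\operatorname{Im}\omega_2
$$
has degree $-1$ on large circles, so it has a zero $z$. There $W(z)-W(z_1)=-(z-z_1)$ and $W(z)-W(z_2)=z-z_2$; that is, $Z_+(z)=Z_+(z_1)$ and $Z_-(z)=Z_-(z_2)$. Thus $(Z_-,Z_+)$ is onto $C_-\times C_+$, and its inverse is addition.

Consequently, \eqref{angle} holds for any two chords, which is the angle bound. The sets $C_\pm$ are connected and are not points. The projection along a chord of one is bi-Lipschitz on the other, so they are Lipschitz graphs over intervals. The intervals are open because their product is homeomorphic to the plane. This proves (i).

In (ii), $U$ is a chord direction of $C_-$. The first claim follows from $tU=c_-+c_+$ and the angle bound. Now fix a chord $c_+$, and write a point $c\in C_-$ with $|c|<R'/\Lambda$ as $tU+t'c_+$. Then $|t|<R'$, so $tU\in C_-$, and (i) forces $t'=0$. If $Z_-(z)=c$, the uniqueness of the decomposition in (i) gives $Z_-(z+\sigma U)=c+\sigma U$ for small $\sigma$.
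\end{proof}

The next lemma carries an asymptotic direction along an approximate asymptotic curve of the other family. Let $P_\pm^j$ be the convolution of $P_\pm$ with a standard even mollifier of radius $\e_j$.

\begin{lemma}\label{transport}
Suppose that $z_0$ is not a branch point. Let $z_j\to z_0$ be Lebesgue points of $\I$ with $P_-(z_j)U\to U$, where $|U|=1$, and let $\delta_j\to0$. If $\e_j\to0$ fast enough, then for large $j$ the problem
\begin{equation}\label{ode}
\det(U,\dot\zeta_j)=1,\qquad U\cdot P_-^j(\zeta_j)\dot\zeta_j=0,\qquad\zeta_j(0)=z_j
\end{equation}
has a solution for $|t|\le\delta_j$. Uniformly in $t$, the velocity $\dot\zeta_j$ is bounded, $P_-^j(\zeta_j)U\to U$, and
$$
m_j(t):=\int_0^tP_-^j(\zeta_j)\dot\zeta_j\,dt=o(\e_j).
$$
\end{lemma}

\begin{proof}
Choose $\e_j$ so small that $\I(z_j+\e_j\,\cdot)-\I(z_j)\to0$ in $L^1_{loc}$. We treat $t\ge0$ and write $\e,\zeta,m$ without the index. As long as $|P_-^jU-U|\le\frac12$, \eqref{ode} is an ordinary differential equation with $|\dot\zeta|\le1+2\Lambda$. Note that $m\perp U$.

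Extend $\zeta$ linearly beyond the interval considered, and use the bi-Lipschitz coordinates $z=\zeta(t)+\sigma U$. Write $d(P_-dz)=f\,d\sigma\wedge dt$ with $f$ bounded. Then $P_-dz-(\int_0^\sigma f\,d\sigma')\,dt$ is closed. It equals $dZ$, where
\begin{equation}\label{Z}
DZ=P_-+O(|\sigma|),\qquad Z(z_j)=0 .
\end{equation}
By the choice of $\e$, we have $Z(z_j+\e\sigma U)/\e\to\sigma U$ locally uniformly, and the mollification $Z^j$ of $Z$ satisfies $Z^j(z_j)=o(\e)$. Integrating along $\zeta$, we get
\begin{equation}\label{Zm}
Z^j(\zeta(t))=m(t)+o(\e).
\end{equation}

Let $R'=4\Lambda^2$ and $R=7\Lambda^3$. The inequalities
\begin{equation}\label{boot}
|P_-^j(\zeta)U-U|\le\tfrac12,\qquad|m|\le\e,\qquad|Z(\zeta\pm R\e U)|\ge R'\e
\end{equation}
hold strictly at $t=0$ for large $j$. Suppose that they hold on $[0,t_j]$, where $t_j\le\delta_j$. Along a subsequence, $Z(\zeta(t_j)+\e z)/\e$ converges to a map $Z_-$ as in Lemma \ref{flat}, where $W$ is a blow-up plus a constant. By \eqref{Zm}, $|Z_-(0)|\le\Lambda+1\le2\Lambda$.

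We claim that $C_-$ contains $\{\sigma U:|\sigma|<R'\}$. Consider the tube $\{0\le t\le t_j,\ |\sigma|\le R\e\}$. Since $P_-$ has rank one, \eqref{Z} gives $|\det DZ|\le C\e$ there. So the image of the tube under $Z/\e$ has area at most $C\delta_j\to0$. The image of its bottom converges uniformly to the segment $[-R,R]U$. The images of its two sides stay outside the open disc of radius $R'$. The image of its top converges to a compact subset of $C_-$. Suppose that a point $\sigma U$ with $|\sigma|<R'$ is not in that subset. Take two small fixed discs near this point, on opposite sides of the segment. For large $j$, the winding numbers of the boundary image about the two discs differ by one. One disc is then covered by the image of the tube, which contradicts the area bound. This proves the claim.

On the unit disc, $|Z_-|\le3\Lambda<R'/\Lambda$. Lemma \ref{flat}(ii) now gives $P_-^j(\zeta(t_j))U\to U$. Together with \eqref{Zm} and $m\perp U$, it gives $m(t_j)=o(\e)$. Finally, $|Z_-(\pm RU)|\ge R/\Lambda-2\Lambda>R'$. So \eqref{boot} holds strictly at $t_j$ for large $j$, and by continuity it holds on $[0,\delta_j]$. Since $t_j$ was arbitrary, the convergence is uniform.
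\end{proof}

\begin{proposition}\label{structure}
Near every point that is not a branch point, a weak solution is given by a net.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $\mathcal U,\mathcal V\subset\R P^1$ be the compact sets of limits, at $z_0$, of the eigenlines for $-1$ and for $+1$ at Lebesgue points of $\I$. We show that they lie in disjoint closed arcs.

Take unit vectors $U_1,U_2$ spanning lines of $\mathcal U$, and $V_1,V_2$ spanning lines of $\mathcal V$. Choose $\delta_j\to0$ and corresponding Lebesgue points within $o(\delta_j)$ of $z_0$. Apply Lemma \ref{transport} to $U_1,U_2$, and to $V_1,V_2$ with $-\I$ in place of $\I$, using a common $\e_j=o(\delta_j)$. Blow up at $z_0$ at the scale $\delta_j$. Along a subsequence, the four curves converge to simple arcs with $0$ as an interior point. Since $m_j=o(\e_j)$, the first two lie in $\{Z_-=0\}=C_+$, and the other two in $\{Z_+=0\}=C_-$. By Lemma \ref{flat}(i), we can orient $C_+$ and $C_-$ so that their intersection number is $+1$. Changing the sign of a vector reverses its curve, so we may assume that all four arcs are positively oriented.

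Let $\zeta_j$ be the curve for $U=U_k$, and $\eta_j$ the curve for $V=V_l$. For large $j$ their intersection number is $+1$, so they meet at a point where $\det(\dot\zeta_j,\dot\eta_j)\ge0$. Any limit $P$ of the matrices $P_-^j$ at these points satisfies $PU=U$ and $PV=0$. Hence $D:=\det(U,V)\ne0$. By \eqref{ode}, $\dot\zeta_j\to V/D$ and $\dot\eta_j\to-U/D$, so $\det(\dot\zeta_j,\dot\eta_j)\to1/D$. Thus $\det(U_k,V_l)>0$ for all $k,l$. This shows that $\mathcal U$ and $\mathcal V$ are disjoint and that no two points of one separate two points of the other. So they lie in disjoint closed arcs.

\smallskip
{\it Step 2.} After an affine change of coordinates, we have $z_0=0$ and $-r,s\in[1/C,C]$ a.e. nearby. The first component of $P_-dz$ is $\vartheta=(s\,dx-dy)/(s-r)$. Write its mollification as $\varrho^\e(s^\e dx-dy)$. Then $\varrho^\e$, $1/\varrho^\e$, $s^\e$, and $\varrho^\e_x+(s^\e\varrho^\e)_y$ are bounded uniformly in $\e$. Solve $u^\e_x+s^\e u^\e_y=0$ with $u^\e(0,y)=y$. The derivative of $\log(u^\e_y/\varrho^\e)$ along the characteristics is uniformly bounded. So a subsequence of $u^\e$ converges near $0$ to a Lipschitz function $u$ with
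$$
u_x+su_y=0,\qquad 1/C'\le u_y\le C'.
$$
In the same way, we find $v$ with $v_x+rv_y=0$ and $1/C'\le v_y\le C'$. Both partial derivatives of $v$ have positive lower bounds, and so do $-u_x$ and $u_y$. Hence $(u,v)$ is bi-Lipschitz on a small disc. Its inverse satisfies $\I z_u=-z_u$ and $\I z_v=z_v$, and so is a net.
\end{proof}

Two nets for the same solution differ locally by bi-Lipschitz changes of $u$ and of $v$ separately. The curves $u=$ const therefore form a foliation of the complement of the branch points.

\begin{lemma}\label{unique}
Let $\I'$ be given by a net near $z_0$, and let $\I$ be a weak solution for which $z_0$ is not a branch point. Suppose that $\I=\I'$ on one side of a curve through $z_0$ which, in the net of $\I'$, is the graph of a bi-Lipschitz function. Then $\I=\I'$ near $z_0$.
\end{lemma}

\begin{proof}
By Proposition \ref{structure}, $\I$ has a net. After a change of its parameters, the two nets agree on one side of the curve. Their difference $f$ satisfies $|f_{uv}|\le C(|f|+|Df|)$. Integrating from the curve as in \eqref{int}, we get $\|f\|_{W^{1,\infty}}\le C\Delta\|f\|_{W^{1,\infty}}$ on characteristic triangles of size $\Delta$. So $f=0$ near $z_0$.
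\end{proof}

\section{Isometric Immersions with Large Initial Data}

In this section, we prove the sufficient and the necessary conditions for global existence, and then apply them to \eqref{sym} and \eqref{cat}.

\subsection{Reformulation along geodesics}

Suppose that the lines $y=$ const are unparametrized geodesics, that is, $\G^2_{11}=0$. Put
\begin{equation}\label{H}
H=\sqrt{\g\,|g|/g_{11}} .
\end{equation}
This is $|\kappa|^{1/4}$ times the distance between neighboring geodesics. It does not change if $x$ is replaced by another parameter along them. Since $\G^1_{11}=\partial_x\log\sqrt{g_{11}}$ and $\G^1_{11}+\G^2_{12}=\partial_x\log\sqrt{|g|}$, the coefficients in \eqref{ric} satisfy
\begin{equation}\label{ab}
a(0)=0,\qquad b(0)=H_x/H .
\end{equation}

For a metric \eqref{sym}, put $e=E'/(2E)$ and $\nu=\g'/(2\g)$. Then $e'=E\g^2>0$, and
\begin{equation}\label{absym}
a(\rho)=\nu\rho,\qquad b(\rho)=\nu+e+e\rho^2 .
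\end{equation}
Where $E>k^2$, the curves of slope $\lambda(x)=k/\sqrt{E-k^2}$ are geodesics, by Clairaut's relation. In the sheared coordinates $(x,\,y-\int\lambda\,dx)$, we have
\begin{equation}\label{shear}
H^2=\g\,(E-k^2),\qquad a(\rho)=\nu\rho-e\lambda\rho(2\lambda+\rho).
\end{equation}

\subsection{$L^\infty$--estimate in thin cells}

We call data on an interval $[y_1,y_2]$ \emph{good} if they are bounded and, for some $\delta>0$,
$$
r\le-\delta(y-y_1),\qquad s\ge\delta(y_2-y).
$$
Good data are also good on each subinterval.

\begin{lemma}\label{thin}
Assume that $a(0)=0$ and $b(0)>0$ on $[x_0,x_1]\times[0,\e_0]$. Let $A(x)>0$ be smooth, with $A'>a(A)$ and $A'>-a(-A)$. There is a constant $B$ such that the following holds for all small $\e>0$; both $B$ and the bound on $\e$ depend only on $a,b,A$. Let good data with $|r_0|,|s_0|\le A(x_0)$ be given on $[0,\e]$.

{\rm(i)} There is a solution in the cell $0\le y\le\e$.

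{\rm(ii)} There is an increasing function $\phi$, with $\phi(x_0)=0$ and $0<\phi(x_1)<\e$, and there are solutions in the two cells $0\le y\le\phi(x)$ and $\phi(x)\le y\le\e$.

In each cell, the trace on $x=x_1$ is good and satisfies $|r|,|s|\le A(x_1)+B\e$.
\end{lemma}

\begin{proof}
Let $B=\sup\{|b(\rho)|:|\rho|\le\max A+1\}$. Choose $0<c_0\le C_0$ such that
$$
|a(\rho)|\le C_0|\rho|,\qquad c_0\le b(\rho)\le C_0\qquad\text{for }|\rho|\le c_0 .
$$
Fix $\e\le\min(1,1/B)$ so small that $A'-a(\rho)$ and $A'+a(-\rho)$ have a positive lower bound for $A\le\rho\le A+B\e$. Let $\delta_0\le\frac12\min(c_0,\min A)$ be a constant for which the data are good. Put
$$
\delta(x)=\delta_0\exp(-3C_0(x-x_0)),\qquad\phi'(x)=\eta\,(x_1-x)\,\delta(x),\qquad\phi(x_0)=0,
$$
where $\eta>0$ is chosen last. Then $\phi'\ge0$ and $\phi''\le-3C_0\phi'$. In each of the three cells, with walls $y_\pm$, we take
\begin{align*}
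r_1&=-A-By,& r_2&=y_-'-\delta(y-y_-),\\
s_1&=y_+'+\delta(y_+-y),& s_2&=A+B(\e-y).
\end{align*}
The gap $s_1-r_2$ is $\delta\e$, $\phi'+\delta\phi$, and $\delta(\e-\phi)-\phi'$ in the three cells. For small $\eta$, it is positive on $[x_0,x_1]$, and we have $r_1\le r_2$, $s_1\le s_2$, and $|r_2|,|s_1|\le c_0$. Note that $s_1\ge0$ and $r_2\le\phi'$.

We check the hypotheses of Lemma \ref{inv}. For $\sigma\ge s_1$,
$$
\LL r_1=-A'-a(r_1)-(B-b(r_1))\sigma\le0 .
$$
For $\sigma\le r_2$ and small $\eta$,
$$
\LL s_2=A'-a(s_2)-(B-b(s_2))\sigma\ge A'-a(s_2)-2B\phi'\ge0 .
$$
At $r_2$ and $s_1$, we have $c_0/2\le b-\delta\le C_0$. So, for $\sigma\le r_2$,
\begin{align*}
\LL s_1&=y_+''+\delta y_+'-3C_0\delta(y_+-y)-a(s_1)+(b(s_1)-\delta)\sigma\\
&\le y_+''+\delta y_+'-3C_0\delta(y_+-y)+2C_0s_1\le y_+''+3C_0y_+'\le0 .
\end{align*}
For $\sigma\ge s_1$,
\begin{align*}
\LL r_2&=y_-''+\delta y_-'+3C_0\delta(y-y_-)-a(r_2)+(b(r_2)-\delta)\sigma\\
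&\ge\tfrac12c_0\delta(y_+-y_-)-|y_-''|-C_0|y_-'| .
\end{align*}
This is nonnegative if $y_-=0$. If $y_-=\phi$, it equals $\frac12c_0\delta\e-O(\eta)$, which is positive for small $\eta$. Lemma \ref{inv} now gives the solutions. Their traces on $x=x_1$ are good because $\phi'(x_1)=0$.
\end{proof}

The lemma is used as follows. Given good data on a compact interval, divide the interval into small subintervals. Apply (i) over the leftmost one and (ii) over all the others, and replace $\I$ by $-\I$ in each wedge $0\le y\le\phi(x)$. Neighboring cells then have opposite signs, so by \eqref{wall} they form one weak solution. On the two outer walls, this solution still satisfies \eqref{wall}.

\subsection{Global solutions}

\begin{proposition}\label{exist}
Assume that the lines $y=$ {\rm const} are geodesics and that $H_x>0$ in $\Omega$. Let $-r_0$ and $s_0$ be positive, locally bounded, and locally bounded away from zero. Then there is a weak solution in $\Omega$. If $g$ is independent of $y$ and the bounds on the data are uniform, the solution is bounded on each strip $0\le x\le x_1<X$.
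\end{proposition}

\begin{proof}
In the given coordinates, the function $A$ of Lemma \ref{thin} may blow up because of the quadratic term in $a$. We remove this term by changing the time-like variable.

Transport the tangent lines of $\{x=0\}$ in parallel along the geodesics $y=$ const. The result is a smooth line field. It is transversal to the geodesics, since their tangent lines are also parallel. Call its integral curves \emph{cross-cuts}; the initial line is one of them. Given $y_0$, let $\tau$ be constant on cross-cuts and equal to $x$ on $y=y_0$. For $x_*<X$, the pair $(\tau,\,y-y_0)$ is a coordinate system on some rectangle $[0,x_*]\times[0,\e_0]$, with bounds that are locally uniform in $y_0$. In these coordinates, the slopes $0$ and $\infty$ are both preserved along the geodesics. Hence $a(\rho)$ is linear in $\rho$, and $A=A_0\exp(C\tau)$ is admissible in Lemma \ref{thin} for a fixed $C$ and every $A_0>0$. Also $b(0)>0$, by \eqref{ab}. Changing $y_0$ multiplies the slopes on a cross-cut by a positive constant, so the notion of good data does not depend on $y_0$.

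Now let good data be given on a compact cross-cut in $\{x<x_*\}$. Apply the procedure following Lemma \ref{thin}, with $y_0$ the left end of each subinterval. This extends the solution, between the two bounding geodesics, up to finitely many cross-cuts that lie as close to $x=x_*$ as we wish. Each of them carries good data, up to the sign of $\I$.

Start from the intervals $[i,i+1]$, $i\in\mathbb Z$, of the initial line, and at this first stage insert a wedge over the leftmost subintervals as well. Then repeat the extension from each new cross-cut, keeping its sign, with values $x_*$ increasing to $X$. The signs on the two sides of every wall remain opposite. The cells cover $\Omega$ and are locally finite, so we obtain a weak solution.

The cells and the invariant regions depend on the data only through their bounds. In the uniform case they can therefore be chosen periodic in $y$, which gives the last assertion.
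\end{proof}

\subsection{Area estimate for rough data}

Let $K\subset\R$ be a closed, nowhere dense, nonempty set of period $1$, which has positive measure in every neighborhood of each of its points. Its measure per period can be taken as close to $1$ as we wish. Let $\chi=0$ on $K$. On each complementary interval, let $\chi=-1$ on the left half and $\chi=1$ on the right half. For $\bar r\in\R$, $w>0$, and $0<\mu<1$, consider the separated data
\begin{equation}\label{rough}
r_0=\bar r+\mu w\chi,\qquad s_0=\bar r+w .
\end{equation}

Suppose that they have a weak solution in $\Omega$. Fix a compact rectangle $\RR=[0,x_1]\times J$ with $0<x_1<X$. Extend the solution slightly to $x<0$, near $\RR$, by Lemma \ref{local}. Then $\RR$ contains finitely many branch points, and Proposition \ref{structure} applies at all its other points.

We follow the leaves of the foliation $u=$ const. In $x\le0$ they are the curves constructed in Lemma \ref{local}. So, away from the branch points, $u$ is locally a bi-Lipschitz parameter on the initial line, and the leaves cross that line. Let $\xi\in K$ be interior to $J$, with $(0,\xi)$ not a branch point. Let $\ell_\xi$ be the half-leaf entering $x>0$ at $(0,\xi)$, stopped if it meets $\partial\RR$ again.

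By continuing nets along the leaf, we parametrize a neighborhood of any compact arc of $\ell_\xi$ as $z(\xi',v)$, where $\xi'$ labels the leaves by their starting points. Put $U=-z_{\xi'}$ and $V=z_v$, with $V$ pointing forward along the leaf. Along a.e. leaf, $U$ is parallel, with initial value
\begin{equation}\label{U0}
U=-P_-\partial_y=\frac{(1,r_0)}{s_0-r_0}.
\end{equation}
The Jacobian of a locally bi-Lipschitz map of a connected domain has constant sign, so $U\wedge V>0$ a.e.

Let $U_\pm$ be the parallel fields along $\ell_\xi$ with initial values $(1,\bar r\pm\mu w)/w$, and put $Q_\pm=w\g U_\pm$. Norms now refer to $g$.

\begin{lemma}\label{area}
For a.e. $\xi\in K\cap J$, the curve $\ell_\xi$ reaches $\partial\RR\cap\{x>0\}$, and along it
\begin{gather}
|\nabla_VQ_\pm|\le w|\nabla\g|\,U\wedge V,\label{Q}\\
U\wedge V\ge\mu\,\frac{(\g^{3/2}\sqrt{|g|})(0,\xi)}{\max|Q_\pm|}\,\frac{|V|}{\sqrt\g}.\label{low}
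\end{gather}
Moreover, for every Borel function $\varphi\ge0$,
\begin{equation}\label{sweep}
\int_{K\cap J}\int_{\ell_\xi}\varphi\;U\wedge dz\,d\xi\le\iint_\RR\varphi\sqrt{|g|}\,dxdy .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} As $\xi'\to\xi$, the curves $z(\xi',\cdot)$ converge uniformly and their velocities converge weak-star. Hence parallel transport along them converges uniformly. Each of the values $\bar r\pm\mu w$ is taken by $r_0$ on a set of positive measure in every neighborhood of $\xi$. Passing to the limit in $U\wedge V>0$ along these sets gives
$$
U_\pm\wedge V\ge0\qquad\text{a.e. on }\ell_\xi .
$$
For a.e. $\xi\in K$, we have $U=\frac12(U_-+U_+)$, and so $0\le U_\pm\wedge V\le2\,U\wedge V$. Now \eqref{Q} follows from \eqref{par}. The identity
$$
(U_-\wedge U_+)V=(U_-\wedge V)U_+-(U_+\wedge V)U_-
$$
gives $(U_-\wedge U_+)|V|\le2\max|U_\pm|\;U\wedge V$. By \eqref{par}, $\g^{3/2}U_-\wedge U_+$ keeps its initial value $2\mu w^{-1}(\g^{3/2}\sqrt{|g|})(0,\xi)$. This proves \eqref{low}.

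\smallskip
{\it Step 2.} We show that $\ell_\xi$ does not return to the initial line. If it did, the nearby leaves would define a bi-Lipschitz return map $\psi$ near $\xi$. At the return point, $U$ would be $\psi'$ times the vector \eqref{U0} there. The leaves now cross the line in the opposite direction, and $U\wedge V>0$, so $\psi$ is decreasing.

Let $T$ be parallel transport along $\ell_\xi$, and consider the three rays spanned by $(1,\bar r)$ and $(1,\bar r\pm\mu w)$. All three values of $r_0$ occur with positive measure in every neighborhood of $\xi$. By the continuity in Step 1, $-T$ maps each of these rays to one of them. Since $\det T>0$, it preserves their order, and so fixes each. By continuity again, $\chi\circ\psi=\chi$ a.e. near $\xi$.

Apply this to a complementary interval of $K$ close to $\xi$. We obtain an interval on which $\chi=1$ a.e., followed immediately by one on which $\chi=-1$ a.e. Their common endpoint would be an isolated point of $K$, which is impossible.

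\smallskip
{\it Step 3.} By Step 2, the curves $\ell_\xi$ are simple and pairwise disjoint. So \eqref{sweep} follows from the area formula. In particular, $\int_{\ell_\xi}U\wedge dz<\infty$ for a.e. $\xi$. For such $\xi$, \eqref{Q} and \eqref{low} give $U\wedge V\ge c_\xi|V|$ with $c_\xi>0$. Thus $\ell_\xi$ has finite length, and it either reaches $\partial\RR$ or converges to a branch point.

Fix a branch point and $c>0$. Consider the leaves that converge to this point, start at distance at least $c$ from it, and have $c_\xi\ge c$. Take for $\varphi$ the indicator function of the disc of radius $\e<c$ about the point. Each of these leaves contributes at least $c\e$ to the inner integral in \eqref{sweep}, while the right-hand side is $O(\e^2)$. So their labels form a null set.
\end{proof}

\subsection{Necessary conditions for global existence}

\begin{proposition}\label{nec}
Assume that the lines $y=$ {\rm const} are geodesics. If all data \eqref{rough} with $r_0<0<s_0$ have weak solutions in $\Omega$, then $H(x,y)\ge H(0,y)$ in $\Omega$.
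\end{proposition}

\begin{proof}
Fix $(x_1,y_0)$ and $0<\e<\min(x_1,\frac12)$. Let $I=[y_0-\e,y_0+\e]$ and $J=[y_0-1,y_0+1]$. Fix $K$, $\mu$, and a large number $A_0$. We take $\bar r=-(1+\mu)w/2$, so that $r_0<0<s_0$, and let $w\to0$.

Let $K_w$ be the set of $\xi\in K\cap I$ for which Lemma \ref{area} holds and $\int_{\ell_\xi}U\wedge dz\le A_0$. By \eqref{sweep}, the rest of $K\cap I$ has measure at most $\operatorname{Area}(\RR)/A_0$. For $\xi\in K_w$, \eqref{Q} gives $\int|\nabla_V Q_\pm|\,dv=O(w)$. Hence $|Q_\pm|=(\g\sqrt{g_{11}})(0,\xi)+O(w)$, and \eqref{low} becomes
\begin{equation}\label{low2}
U\wedge V\ge(\mu-O(w))\,H(0,\xi)\,|V|/\sqrt\g .
\end{equation}
In particular, the length of $\ell_\xi$ is bounded independently of $w$.

Next we show that $\ell_\xi$ stays close to the geodesic $y=\xi$. Let $\mathbf t=\partial_x/\sqrt{g_{11}}$, $Q=\frac12(Q_-+Q_+)=w\g U$, and $\vartheta=Q\wedge\mathbf t$. Initially, $\vartheta=O(w)$. Since $\nabla_{\mathbf t}\mathbf t=0$, and $|Q|$ is bounded above and below, along $\ell_\xi$ we have
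$$
|d\vartheta|\le|\nabla_VQ|\,dv+C|dy|,\qquad|dy|\le C\big(Q\wedge dz+|\vartheta|\,|dz|\big).
$$
As $\int Q\wedge dz=O(w)$, Gronwall's inequality gives $\vartheta=O(w)$ and $\int|dy|=O(w)$. So, for small $w$, the curve $\ell_\xi$ ends on $x=x_1$.

In \eqref{sweep}, take $\varphi=\sqrt{\g/g_{11}}$ on $\{x_1-\e\le x\le x_1,\ \operatorname{dist}(y,I)\le Cw\}$, and $\varphi=0$ elsewhere. Then $\varphi\sqrt{|g|}=H$ on this set. Using \eqref{low2} and $|dz|/\sqrt{g_{11}}\ge|dx|-C|dy|$, we obtain
$$
\mu\,\e\int_{K_w}H(0,\xi)\,d\xi\le\int_{x_1-\e}^{x_1}\int_IH\,dydx+O(w).
$$
Let $w\to0$, and then $A_0\to\infty$, $\mu\to1$, and $|I\setminus K|\to0$. Dividing by $2\e^2$ and letting $\e\to0$ gives $H(0,y_0)\le H(x_1,y_0)$.
\end{proof}

\begin{proposition}\label{none}
Let $g$ have the form \eqref{sym}, with
$$
\int_0^X\sqrt E\,|\g'|\,dx<\infty,\qquad\inf_{[0,X)}E\g=0 .
$$
Then none of the data \eqref{rough} has a weak solution in $\Omega$.
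\end{proposition}

\begin{proof}
Suppose that there is a solution. Fix $0<\e<x_1<X$, and take $J=[-2R,2R]$ with $R$ a large integer. Apply \eqref{sweep} with $\varphi=|\nabla\g|=|\g'|/\sqrt E$ and with $\varphi=1$. For $\xi$ in at least half of $K\cap[-R,R]$, we get
$$
\int_{\ell_\xi}|\nabla\g|\,U\wedge dz\le C,\qquad\int_{\ell_\xi}U\wedge dz\le C(x_1).
$$
Here both constants are independent of $R$, and the first is also independent of $x_1$. For these $\xi$, \eqref{Q} and \eqref{low} give $U\wedge V\ge c|V|/\sqrt\g$, with $c>0$ independent of $x_1$ and $R$. The lengths of these leaves are therefore bounded independently of $R$. For large $R$, they end on $x=x_1$.

Now take $\varphi=\sqrt{\g/E}$ for $x_1-\e\le x\le x_1$, and $\varphi=0$ elsewhere. Then \eqref{sweep} gives
$$
c\,\e\,R\,|K\cap[0,1]|\le4R\int_{x_1-\e}^{x_1}\sqrt{E\g}\,dx .
$$
Since $\e$ and $x_1$ are arbitrary, $\inf E\g>0$. This is a contradiction.
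\end{proof}

\subsection{Existence and nonexistence: Main theorem and examples}

\begin{theorem}\label{main}
Let $g=E(x)(dx^2+dy^2)$ be a smooth metric on $\Omega$ with Gauss curvature $-\g^2<0$.

{\rm(i)} The following statements are equivalent.
\begin{itemize}
\item[(a)] The functions $E$ and $E\g$ are nondecreasing on $[0,X)$.
\item[(b)] For every $x_0\in[0,X)$ and all separated data on $x=x_0$, the system \eqref{GC} has a weak solution in $[x_0,X)\times\R$.
\end{itemize}
In this case, the solution can be chosen bounded on each strip $x_0\le x\le x_1<X$. It yields a $C^{1,1}_{loc}$ isometric immersion into $\R^3$ with the given data.

{\rm(ii)} Let $\Sigma\subset\{(M,N):N>0\}$ be compact. All measurable data on $x=0$ with values in $\Sigma$ have weak solutions near the origin in $\Omega$ if and only if $\Sigma\subset\mathcal S_\lambda$ for some $\lambda$.
\end{theorem}

\begin{proof}
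{\it Step 1.} Assume (a). Choose $k\ne0$, with $k^2<E(x_0)$, such that $\lambda(x_0)$ lies strictly between $\operatorname{ess\,sup}r_0$ and $\operatorname{ess\,inf}s_0$. As $E$ is nondecreasing, $\lambda$ is defined on $[x_0,X)$. By Lemma \ref{local} and \eqref{near}, there is a solution up to some $x_1>x_0$, and $\lambda(x_1)$ still separates its trace uniformly. Since $e'>0$, we have $E'>0$ for $x>x_0$. So $H^2=E\g\,(1-k^2/E)$ has a positive derivative on $[x_1,X)$. Proposition \ref{exist}, in the sheared coordinates, gives (b) and the bound on strips.

\smallskip
{\it Step 2.} Assume (b). Fix $x_0$ and $k$ with $k^2<E(x_0)$. The sheared coordinates are defined on a short strip $x_0\le x<x_1$, and the data \eqref{rough} are separated in either system of coordinates. Proposition \ref{nec} and \eqref{shear} give
$$
\g E'+\g'(E-k^2)\ge0\qquad\text{at }x_0 .
$$
Taking $k=0$, and letting $k^2\to E(x_0)$, we obtain (a).

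\smallskip
{\it Step 3.} If $\Sigma\subset\mathcal S_\lambda$, Lemma \ref{local} gives local solutions. Otherwise $\Sigma$ contains states $(r^-,s^-)$ and $(r^+,s^+)$ with $r^-\ge s^+$. Prescribe the first for $y<0$ and the second for $y>0$, and suppose that there is a solution $\I$ near the origin in $\Omega$. Since $s^->r^+$, the backward form of Lemma \ref{local} extends $\I$ to a full neighborhood of the origin. In a smaller one, there is no branch point except possibly the origin.

Let $\I^\pm$ be the solutions given by \eqref{int}, on both sides of $x=0$, for the two constant data. In $x<0$, we have $\I=\I^\pm$ near each point of the half-line $\pm y>0$ close to the origin. Sweep the characteristic triangles of $\I^\pm$ based on these half-lines by space-like arcs. Lemma \ref{unique} shows that $\I=\I^\pm$ on all such triangles near the origin.

A blow-up $W$ centered at the origin therefore equals $\I^-(0)z$ on $\{x\ge0,\ y\le r^-x\}$ and $\I^+(0)z$ on $\{x\ge0,\ y\ge s^+x\}$. The point $z=(1,r^-)$ lies in both sets, so $\I^+(0)z=-z$. This means that $r^-=r^+<s^+$, a contradiction.
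\end{proof}

Propositions \ref{exist} and \ref{nec} also give the following result, which requires no symmetry.

\begin{theorem}\label{general}
Let $g$ be a smooth metric of negative curvature on $\Omega$ for which the lines $y=$ {\rm const} are geodesics, and let $H$ be given by \eqref{H}. Consider the data for which $N_0$, $1/N_0$, and $1/(\g-|M_0|)$ are positive and locally bounded. If $H_x>0$ in $\Omega$, then all these data have weak solutions in $\Omega$. If $H(x,y)<H(0,y)$ at some point, then some of them have none.
\end{theorem}

We now return to the metrics of \cite{CSW}.

\begin{theorem}\label{family}
Let $g$ be given by \eqref{sym}--\eqref{cat}, with data on $x=0$.

{\rm(i)} If $1<\beta\le\sqrt2$, all separated data have a weak solution in $\R^2$, which yields a $C^{1,1}_{loc}$ isometric immersion of the whole plane. If the data take values in a compact subset of $\mathcal S_0$, in particular in a diamond \eqref{diamond}, the solution can be chosen in $L^\infty(\R^2)$.

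{\rm(ii)} If $\beta>\sqrt2$, every nonempty open set of states with $N>0$, and hence every diamond \eqref{diamond}, contains periodic data with no weak solution in $\{x\ge0\}$.
\end{theorem}

\begin{proof}
Here $\g=\g_0E^{-\beta^2/2}$ with $\g_0>0$, so $\nu=-\beta^2e/2$ and $E\g=\g_0E^{1-\beta^2/2}$. The function $\sqrt E|\g'|$ decays exponentially. If $\beta>\sqrt2$, Proposition \ref{none} applies, and (ii) follows by taking $\mu$ small in \eqref{rough}. If $\beta\le\sqrt2$, Theorem \ref{main} applies in $x\ge0$ and, by reflection, in $x\le0$. It remains to obtain the global bound in $x\ge0$ for data in a compact subset of $\mathcal S_0$.

\smallskip
{\it Step 1.} By Lemma \ref{local}, we reach a time $x_1>0$ at which $d\le-r,s\le A_0$ for some $d,A_0>0$. Put $p=\sqrt{\beta^2-1}$ and $A=(A_0+1)(\g/\g(x_1))^{1/4}$. Choose $x_2>x_1$ with $A(x_2)<p/2$. We have $A'=\frac12\nu A>\nu A$ on $[x_1,x_2]$. So, by \eqref{shear}, $A$ is admissible in Lemma \ref{thin} in the sheared coordinates if $k>0$ is small. Apply Lemma \ref{thin}(ii) periodically in $y$, with small $\e$. We reach $x=x_2$ with good data on intervals of two lengths. In the original coordinates, these data satisfy $|r|,|s|<p$.

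\smallskip
{\it Step 2.} Continue from each of these intervals in the cell bounded by the geodesics $y_\pm'=\lambda$. In the original coordinates, we use
$$
r_1=-p,\quad r_2=\lambda+\delta(y_--y),\quad s_1=\lambda+\delta(y_+-y),\quad s_2=p,\qquad\delta=\delta_0\g .
$$
By \eqref{absym}, $\LL(\pm p)=\frac12\beta^2e\,(\sigma\pm p)$, which has the required signs. Since $\lambda'=-e\lambda(1+\lambda^2)$, for $\varrho=r_2$ and $\varrho=s_1$ we find
$$
\LL\varrho=(\nu+e+e\varrho^2-\delta)(\sigma-\lambda)+\big(\nu+e\lambda(\lambda+\varrho)\big)(\varrho-\lambda).
$$
The ratio $\g/\lambda$ is bounded, so $|\varrho-\lambda|\le\lambda/2$ for small $\delta_0$. Then the coefficient of $\varrho-\lambda$ is negative if $k$ is small. The coefficient of $\sigma-\lambda$ is nonnegative for small $\delta_0$. Indeed, if $\beta<\sqrt2$, then $\nu+e$ has a positive lower bound on $[x_2,\infty)$. If $\beta=\sqrt2$, then $\nu+e=0$ and $e\lambda^2/\g$ has a positive lower bound. Thus $\LL s_1\le0\le\LL r_2$.

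For small $\delta_0$, the data at $x_2$ lie in this region, and Lemma \ref{inv} continues the solution for all $x\ge x_2$. We have $|r|,|s|\le p$ and $s-r\ge\delta_0\g(y_+-y_-)$. By \eqref{rs}, $(L,M,N)$ is bounded.
\end{proof}

\begin{remark}
For \eqref{cat}, the solutions with $r=-s$ that are independent of $y$ satisfy $s'=e\,s\,(s^2+1-\beta^2)$, by \eqref{absym}. If $s(0)>\sqrt{\beta^2-1}$, they blow up at a finite $x$, although Theorem \ref{family}(i) provides a global weak solution with the same data when $\beta\le\sqrt2$. If $s(0)=\sqrt{\alpha^2-1}$, they leave the diamond at once. So the diamond is not invariant for $x>0$, contrary to \cite[\S5.4]{CSW}. This accounts for the conflict between Theorem \ref{family}(ii) and \cite[Theorem 5.1(i)]{CSW}. The compensated compactness framework \cite[Theorem 4.1]{CSW} is not affected.
\end{remark}

\begin{example}
Catenoid and helicoid: Here $\beta=\sqrt2$ and $E\g$ is constant, which is the borderline case of Theorem \ref{main}. For data in a compact subset of $\mathcal S_0$, the initial line may be any line $x=x_0$. Indeed, if $x_0<0$, then $\LL\varrho=\varrho'+e\varrho+e\varrho^2\sigma$ for $\varrho=\varrho(x)$, with $e\le0$ on $[x_0,0]$. The proof of Lemma \ref{inv} applies there without walls, with $s_2=-r_1=A_0\exp(C(x-x_0))$ and $s_1=-r_2=d\exp(-C'(x-x_0))$, for large $C$ and then large $C'$. So the data are carried to $x=0$. Outward from any line, we use the proof of Theorem \ref{family}(i). This covers the translated helicoid metrics of \cite[Example 5.2]{CSW}.
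\end{example}

\begin{example}
Torus: Consider the negatively curved part of a torus of revolution, with $x=0$ the inner equator and $x=X$ a parabolic circle. This case was not covered in \cite[Example 5.3]{CSW}. Here $E$ is bounded and $\g$ decreases to zero. By Proposition \ref{none}, every nonempty open set of states with $N>0$ contains data with no weak solution in $\Omega$.
\end{example}

\begin{example}
Power decay: Let $g=dt^2+B(t)^2dy^2$ for $t\ge0$, with $B(0)=1$, $B'(0)=0$, and $\kappa=-\kappa_0(1+t)^{-m}$, where $\kappa_0>0$ and $m>2$. Then $B\le C(1+t)$. If $m>4$, Proposition \ref{none} applies from every initial line. So the range $2<m<4$, in which Christoforou-Slemrod \cite{CS} treat rough data, cannot be extended beyond $m=4$ for any open set of states.
\end{example}

\begin{remark}
Two questions are not settled here. For a single fixed initial line, there is a gap between the two conditions in Theorem \ref{general}. Also, we have not treated data on a meridian $y=0$, as in \cite[Theorem 5.1(ii)]{CSW}.
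\end{remark}

\end{document}
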